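\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\two}{\mathbf 2}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[Counting in varieties of modular lattices]{Asymptotic enumeration and limit laws in finitely generated varieties of modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the $n$-element lattices, up to isomorphism, in an arbitrary finitely generated variety of modular lattices. We prove that the generating function of the members satisfying any given monadic second-order sentence extends meromorphically to the unit disc. It follows that the number of all members and the number of vertically indecomposable members are both purely exponential, with different growth rates, and that first-order sentences obey a convergence law with an exponential rate.
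\end{abstract}

\maketitle

\section{Introduction}

We study the number of isomorphism classes of $n$-element lattices in a variety, which is its \emph{fine spectrum} in the terminology of Taylor \cite{Ta}. Every finite lattice is uniquely a vertical sum of vertically indecomposable ones. This leads to sharp asymptotics only if one can control the indecomposable lattices, which may be arbitrarily long and arbitrarily wide.

The best studied case is that of distributive lattices. Ern\'e, Heitzig and Reinhold \cite{EHR} proved that for large $n$ their number lies between $1.84^n$ and $2.39^n$, and that the number of vertically indecomposable ones lies between $1.67^n$ and $2.33^n$. Both growth rates exist. Heitzig \cite{He} recently showed that the first count is asymptotic to $C\beta^n$ provided the two rates differ, and he records this hypothesis as open. For modular lattices, exponential lower bounds were obtained by Jipsen and Lawless \cite{JL} and by Kohonen \cite{Ko}. We are not aware of a published exponential upper bound even for the variety generated by the diamond $M_3$.

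We treat all finitely generated varieties of modular lattices at once, and we obtain a complete asymptotic expansion for every class that can be defined in monadic second-order logic.

Throughout the paper, $\V$ is the variety generated by a finite modular lattice with $k\geq 2$ elements. All lattices are finite and nonempty, and they are counted up to isomorphism. We write $f(n)$ for the number of $n$-element lattices in $\V$. A lattice with at least two elements is \emph{vertically indecomposable} if only $0$ and $1$ are comparable with every element. We write $g(n)$ for the number of such lattices in $\V$ with $n$ elements.

Sentences are in the language of the order relation. A \emph{first-order} sentence quantifies over elements, and a \emph{monadic second-order} (MSO) sentence may also quantify over sets of elements. Let $f_\varphi(n)$ be the number of $n$-element lattices in $\V$ that satisfy $\varphi$. We now state our main results.

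\begin{thmx}\label{t.mero}
For every MSO sentence $\varphi$, the series $\sum_n f_\varphi(n)x^n$ has positive radius of convergence and extends meromorphically to $\{|x|<1\}$. Consequently, for each $\delta>0$ there are finitely many complex numbers $\lambda_j$ and polynomials $q_j$ such that
\[
f_\varphi(n)=\sum_j q_j(n)\lambda_j^n+O(e^{\delta n}).
\]
\end{thmx}

The disc cannot be enlarged; see \S\ref{s.examples}. For the two basic counting sequences we identify the leading term.

\begin{thmx}\label{t.asymp}
There are constants $\beta>\gamma>1$, $C,C'>0$ and $\theta\in(0,1)$, depending on $\V$, such that
\[
g(n)=C'\gamma^n\big(1+O(\theta^n)\big)
\qquad\text{and}\qquad
f(n)=C\beta^n\big(1+O(\theta^n)\big).
\]
If $\W$ is a nontrivial proper subvariety of $\V$, then $\beta(\W)<\beta(\V)$.
\end{thmx}

The main assertion here is the one about $g(n)$, and the others follow from it. In particular, the hypothesis left open in \cite{He} holds. Since $\V$ has finitely many subvarieties, the last assertion shows that all but an exponentially small proportion of the $n$-element members of $\V$ generate $\V$.

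Our third result describes the probability that a uniformly chosen isomorphism class satisfies a sentence.

\begin{thmx}\label{t.law}
If $\varphi$ is a first-order sentence, then $f_\varphi(n)/f(n)$ converges exponentially fast as $n\to\infty$. If $\varphi$ is an MSO sentence, there is $d\geq1$ such that the same holds along each residue class modulo $d$.
\end{thmx}

This is an analogue for lattices of Lynch's theorem on random words \cite{Ly}. The limit need not be $0$ or $1$, and residue classes are needed in the second statement; see \S\ref{s.examples}. Our proofs use finite generation in an essential way. They do not cover the variety of all modular lattices, and they do not evaluate the constants.

The idea of the proof of Theorem \ref{t.mero} is to cut a lattice at every level that has at most $w$ elements. Only a bounded amount of information passes through such a level, so the counting is governed by a finite matrix of power series. Between consecutive cuts the lattice is wide, and we show that the exponential growth rate of these wide pieces tends to $1$ as $w\to\infty$. The entries of the matrix therefore converge on discs that exhaust the unit disc.

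Our estimate for wide lattices extends the idea, due to \cite{EHR}, of coding a distributive lattice by a monotone sequence of integers. The decomposition used for Theorem \ref{t.asymp} is related to the $2$-decomposition of \cite{EHR} and the vertical $2$-sum of \cite{Ko}. A transfer matrix is used for exact enumeration in \cite{He}.

The paper is organized as follows. In \S\ref{s.prelim} we collect background on modular lattices, gluing and logic. In \S\ref{s.wide} we count wide lattices. In \S\ref{s.transfer} we prove Theorem \ref{t.mero}. In \S\ref{s.seams} we decompose vertically indecomposable lattices, and in \S\ref{s.proofs} we prove Theorems \ref{t.asymp} and \ref{t.law}. In \S\ref{s.examples} we give examples.

\section{Preliminaries}\label{s.prelim}

In this section we fix notation and record the facts that we need. See \cite{Gr} for lattice theory and \cite{Li} for logic.

\subsection{Levels and colours}

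We write $x\prec y$ when $y$ covers $x$, and we call the pair a \emph{cover}. We write $\dn x$ and $\up x$ for the principal ideal and filter of $x$, and $\two$ for the two-element chain. A homomorphism defined on a finite lattice is injective as soon as it collapses no cover.

A modular lattice $L$ is graded. We denote its height function by $h$, its length by $\ell(L)=h(1)$, and its levels by $L_t=h^{-1}(t)$. Modularity gives
\[
x\wedge y\prec x\iff y\prec x\vee y,
\]
and in this situation the two covers are \emph{perspective}. For distinct $x,y\in L_t$ we write $x\sim y$ if they have a common lower cover, or equivalently a common upper cover.

We use two classical results. By J\'onsson's lemma \cite{Jo}, every subdirectly irreducible member of $\V$ has at most $k$ elements. Also, the congruence lattice of a finite modular lattice is Boolean, and its atoms are the congruences generated by single covers \cite{Gr}.

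Let $L\in\V$, and let $\pi_i\colon L\to S_i$, $1\leq i\leq p$, be the quotients of $L$ by its maximal proper congruences. Then $|S_i|\leq k$, and the maps $\pi_i$ separate the points of $L$. Each cover is separated by exactly one $\pi_i$, and we call $i$ its \emph{colour}. Perspective covers have the same colour. Covers of the same colour generate the same congruence, so a homomorphism that separates one of them separates them all.

Every colour occurs on every maximal chain, because $\pi_i(0)\neq\pi_i(1)$. Hence
\begin{equation}\label{e.size}
p\leq \ell(L)\qquad\text{and}\qquad |L|\leq k^{\ell(L)}.
\end{equation}
The lower covers of $x$ of colour $i$ agree with $x$ under every $\pi_j$ with $j\neq i$, so there are at most $k$ of them. The same holds for upper covers.

\subsection{Gluing}

Let $I$ and $F$ be lattices whose intersection $B=[a,b]$ is a filter of $I$ and an ideal of $F$, with the same order in both. The \emph{gluing} $I*_BF$ of Hall and Dilworth \cite{HD} is the set $I\cup F$ with the order generated by those of $I$ and $F$. It is a lattice, and it is modular if $I$ and $F$ are. For $x\in I$ and $y\in F$ we have
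\begin{gather}
x\leq y\iff x\leq c\leq y\text{ for some }c\in B,\label{e.order}\\
x\vee y=(x\vee a)\vee y,\qquad x\wedge y=x\wedge(b\wedge y).\label{e.ops}
\end{gather}
Every cover of $I*_BF$ lies in $I$ or in $F$. By \eqref{e.ops}, homomorphisms on $I$ and $F$ that agree on $B$ combine to a homomorphism on $I*_BF$. Conversely, if $a\leq b$ and $L=\dn b\cup\up a$, then $L$ is the gluing of $\dn b$ and $\up a$ along $[a,b]$.

When $|B|=1$ the gluing is the \emph{vertical sum}. This is a sublattice of $I\times F$, so $\V$ is closed under vertical sums. It need not be closed under other gluings.

\begin{lem}\label{l.cut}
Let $L\in\V$, and let $L_t$ be a nonempty level with at most $w$ elements. Put $a=\bigwedge L_t$ and $b=\bigvee L_t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Elements of height at most $t$ lie in $\dn b$, and elements of height at least $t$ lie in $\up a$. In particular $L=\dn b\cup\up a$.
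\item We have $h(b)\leq t+w-1$ and $h(a)\geq t-w+1$. The interval $[a,b]$ has at most $k^{2w}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Every maximal chain meets $L_t$, which gives (a).

For (b), we first show that the graph $(L_t,\sim)$ is connected. Given distinct $x,y\in L_t$, choose $z$ and $y'$ with $x\wedge y\leq z\prec x$ and $x\wedge y\prec y'\leq y$. Since $y'\not\leq x$, the element $x'=z\vee y'$ covers $z$ and differs from $x$. Thus $x\sim x'$ and $x'\wedge y\geq y'>x\wedge y$. Induction on $t-h(x\wedge y)$ now gives a path from $x$ to $y$.

List $L_t$ as $x_1,x_2,\dots$ so that each $x_j$ with $j>1$ is adjacent to an earlier element. Then $x_j$ covers an element below $x_1\vee\dots\vee x_{j-1}$, so joining with $x_j$ raises the height by at most $1$. This bounds $h(b)$, and the bound on $h(a)$ is dual. Finally, apply \eqref{e.size} to $[a,b]\in\V$.
\end{proof}

\subsection{Types}

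The \emph{rank $q$ type} of a lattice with some named elements is the set of sentences of quantifier rank at most $q$ that it satisfies. For fixed $q$ and a fixed number of names there are finitely many types, in either of our two logics. We need the following standard composition principle.

\begin{lem}\label{l.compose}
Suppose that some elements of $I$ and of $F$ are named, including all the elements of $B$. In either logic, the rank $q$ type of $I*_BF$, with all these names, is determined by the rank $q$ types of $I$ and $F$.
\end{lem}

\begin{proof}
Equality of types is equivalent to a win for the second player in the $q$-round Ehrenfeucht--Fra\"iss\'e game \cite[Chapters 3 and 7]{Li}. On two gluings, she follows her winning strategies on the lower parts and on the upper parts separately. The strategies are consistent on $B$ because its elements are named. By \eqref{e.order}, the order between chosen elements in different parts is determined by their relations with $B$, and these relations are preserved.
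\end{proof}

\begin{lem}\label{l.definable}
There is an MSO sentence $\varphi_\V$ that holds in a finite lattice if and only if the lattice belongs to $\V$.
\end{lem}

\begin{proof}
A lattice belongs to $\V$ exactly when any two distinct elements are separated by a homomorphism into a member of $\V$ with at most $k$ elements. There are finitely many such targets. A map into one of them is described by its fibres, which are at most $k$ sets.
\end{proof}

\section{Counting wide lattices}\label{s.wide}

The following estimate says that lattices whose length is small compared with their size have small exponential growth rate.

\begin{prop}\label{p.wide}
For every $\delta>0$ there is $\varepsilon>0$ with the following property. For all $n\geq1$, at most $e^{\delta n}$ lattices in $\V$ have at most $n$ elements and length at most $\varepsilon n$.
\end{prop}

We prove it by reconstructing a lattice level by level. New information is needed only at two kinds of elements, and there are $O(\ell(L))$ of these.

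\subsection{Exceptional elements}

Let $L\in\V$. Write $D(u)$ for the set of lower covers of $u$, and $d(u)$ for the number of upper covers. An element $u$ is \emph{join-irreducible} if $|D(u)|=1$. We call $u$ a \emph{line top} if $|D(u)|\geq3$ and all members of $D(u)$ cover a single element $z(u)$. These are the $M_n$-elements of Herrmann and Wild \cite{HW}. We call elements of either kind \emph{exceptional}.

\begin{lem}\label{l.exceptional}
The lattice $L$ has at most $k\,\ell(L)$ exceptional elements. Every line top $u$ has $|D(u)|\leq k$, and
\begin{equation}\label{e.degrees}
\sum_{u\text{ a line top}} d(z(u))\leq 3k|L|.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be a line top. If $x,y,v\in D(u)$ are distinct, then $x\prec u$ and $y\prec u$ are both perspective to $z(u)\prec v$. Hence all covers in $[z(u),u]$ have the same colour, and in particular $|D(u)|\leq k$.

Thus, for every exceptional $u$, the covers $x\prec u$ have a single colour $i$. No lower cover of $u$ lies in the same fibre of $\pi_i$ as $u$. Fibres are intervals, so $u$ is the least element of its fibre. By \eqref{e.size}, there are at most $kp\leq k\,\ell(L)$ such elements.

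We turn to \eqref{e.degrees}. Let $u$ be a line top of colour $i$, and put $z=z(u)$. Suppose that $z\prec y$ has colour different from $i$. Then $y\not\leq u$, so $u\prec u\vee y$. We can recover $y$ from $u\vee y$, since $\pi_i(y)=\pi_i(z)$ and $\pi_j(y)=\pi_j(u\vee y)$ for $j\neq i$. Therefore
\[
d(z)\leq d(u)+k.
\]
Now let $u\prec v$. Any other cover $y\prec v$ is perspective to $y\wedge u\prec u$, and so has colour $i$. Hence $|D(v)|\leq k+1$. It follows that no element covers more than $k+1$ line tops, so the sum of $d(u)$ over all line tops is at most $(k+1)|L|$. The left side of \eqref{e.degrees} is thus at most $(2k+1)|L|$.
\end{proof}

\subsection{Reconstruction}

\begin{lem}\label{l.reconstruct}
Let $t\geq1$. Suppose that we know the order on $L_{t-1}\cup L_t$, and the sets $D(u)$ for the line tops $u\in L_{t+1}$. Then we can determine the sets $D(u)$ for all $u\in L_{t+1}$ with $|D(u)|\geq2$.
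\end{lem}

\begin{proof}
The elements in question are exactly the joins $u=x\vee y$ with $x\sim y$ in $L_t$, and the relation $\sim$ on $L_t$ is known. Fix such a pair, put $z=x\wedge y$, and consider the known set
\[
E=\{v\in L_t: v\sim x,\ v\sim y,\ v\not\geq z\}.
\]
We claim that $E=\{v\in D(u):v\not\geq z\}$. Any two lower covers of $u$ are adjacent, which gives one inclusion. Conversely, let $v\in E$. Then $v\wedge x\neq v\wedge y$, since otherwise this common lower cover of $x$ and $y$ would be $z$. Hence $v=(v\wedge x)\vee(v\wedge y)\leq u$, proving the claim.

If $E$ is empty, then every member of $D(u)$ covers $z$. In this case either $u$ is a line top, which happens exactly when $\{x,y\}$ is contained in one of the given sets, or $D(u)=\{x,y\}$.

If $E$ is nonempty, fix $e\in E$. It remains to decide which upper covers $v$ of $z$ lie in $D(u)$. If $v\in D(u)$ then $v\sim e$. Conversely, if $v\sim e$, then $z$ and $v\wedge e$ are distinct lower covers of $v$, so $v=z\vee(v\wedge e)\leq u$. Thus $D(u)$ is determined in this case too.
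\end{proof}

\begin{proof}[Proof of Proposition \ref{p.wide}]
Let $L\in\V$ have $|L|\leq n$ and $\ell(L)\leq\varepsilon n$, and put $m=\lfloor k\varepsilon n\rfloor$. Number the elements of $L$ by $1,2,\dots$, one level after another. Within a level, use the lexicographic order of the sets $D(u)$. Ties occur only between join-irreducible elements with the same lower cover, and we break them arbitrarily. Record the following data.
\begin{enumerate}[label=(\roman*)]
\item The numbers of the lower covers of the join-irreducible elements, with multiplicity, in nondecreasing order.
\item The numbers of the elements $z(u)$ for the line tops $u$, with multiplicity, in nondecreasing order.
\item For each entry of (ii), the positions of the members of $D(u)$ in the ordered list of upper covers of $z(u)$. We repeat a position if necessary to obtain exactly $k$ integers.
\end{enumerate}
These data determine $L$. Indeed, suppose that the numbered levels $L_0,\dots,L_t$ are known. Then (i) gives the join-irreducible elements of $L_{t+1}$, and (ii) and (iii) give its line tops. Lemma \ref{l.reconstruct} gives its remaining elements, and the numbering rule then determines the numbered level $L_{t+1}$.

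By Lemma \ref{l.exceptional}, the lists (i) and (ii) have at most $m$ entries. The list (iii) consists of at most $km$ positive integers with sum at most $3k^2n$. The number of possible records is therefore at most
\[
\binom{n+m}{m}^{2}\binom{3k^2n+km}{km}.
\]
Since $\binom{N+j}{j}\leq (e(N+j)/j)^j$, this is at most $\exp(c\,n\,\varepsilon\log(1/\varepsilon))$ for small $\varepsilon$, where $c$ depends only on $k$. The proposition follows.
\end{proof}

\section{Meromorphic continuation}\label{s.transfer}

In this section we prove Theorem \ref{t.mero}. Fix $\varphi$ and $\delta>0$, and take $\varepsilon$ from Proposition \ref{p.wide}. Choose an integer $w\geq1/\varepsilon$, and put $K=k^{2w}$. Call a nonempty level \emph{narrow} if it has at most $w$ elements. Let $q$ be at least the quantifier ranks of $\varphi$ and $\varphi_\V$.

\subsection{The tree of stages}

A \emph{stage} is a pair $(I,t)$ where $I\in\V$, the level $I_t$ is narrow, and $\bigvee I_t$ is the top of $I$. Its \emph{size} is $|I_0|+\dots+|I_t|$. Its \emph{rim} is the filter $B=\up\bigwedge I_t$, and Lemma \ref{l.cut} gives $|B|\leq K$. Every automorphism of $I$ preserves $B$, and we write $G\leq\Aut(B)$ for the group of restrictions.

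A stage is \emph{closed} if $|I_t|=1$. In that case $t=\ell(I)$ and the size is $|I|$. Thus closed stages of size $n$ correspond bijectively to $n$-element lattices in $\V$.

Let $(J,t')$ be a stage with $t'>0$, and let $t<t'$ be largest such that $J_t$ is narrow. The \emph{parent} of $(J,t')$ is the stage $(\dn\bigvee J_t,\,t)$. This makes the isomorphism classes of stages into a tree, whose root is the one-element lattice.

We describe the children of a stage $(I,t)$. Let $r$ be the height in the rim $B$ of the elements of $I_t$, so that $B_r=I_t$.

\begin{defn}\label{d.extension}
An \emph{extension} of $(B,r)$ is a lattice $F\in\V$, containing $B$ as an ideal, such that $F_r=B_r$, $\ell(F)>r$, and $\bigvee F_{r'}$ is the top of $F$. Here $r'>r$ is least such that $F_{r'}$ is narrow. The \emph{increment} of $F$ is $|F_{r+1}|+\dots+|F_{r'}|$.
\end{defn}

\begin{lem}\label{l.children}
The children of $(I,t)$ are exactly the pairs $(I*_BF,\ t+r'-r)$, where $F$ is an extension of $(B,r)$ such that $I*_BF\in\V$. Moreover:
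\begin{enumerate}[label=\textup{(\alph*)}]
\item The size of the child exceeds that of $(I,t)$ by the increment of $F$.
\item Extensions $F$ and $F'$ give isomorphic children if and only if there is an isomorphism $F\to F'$ whose restriction to $B$ belongs to $G$.
\item The rim of the child is the filter $B'=\up\bigwedge F_{r'}$ of $F$. Its group consists of the restrictions to $B'$ of those $\psi\in\Aut(F)$ with $\psi|_B\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(J,t')$ is a child of $(I,t)$, then Lemma \ref{l.cut} gives $J=I*_BF$ with $F=\up\bigwedge J_t$, and $F$ is an extension.

Conversely, let $F$ be an extension and put $J=I*_BF$. Elements of $I\setminus B$ have height less than $t$, by Lemma \ref{l.cut}. Elements of $F\setminus B$ have height greater than $r$ in $F$, because $B$ is an ideal containing $F_r$. Hence
\[
J_j=I_j\quad(j\leq t),\qquad J_j=F_{j-t+r}\quad(j\geq t).
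\]
If $J\in\V$, it follows that $(J,t+r'-r)$ is a stage with parent $(I,t)$. Assertion (a) and the description of the rim also follow.

An isomorphism $I*_BF\to I*_BF'$ preserves level $t$, and so preserves its meet and its join. It therefore restricts to an automorphism of $I$ and an isomorphism $F\to F'$. Conversely, two such maps that agree on $B$ combine to an isomorphism. This proves (b), and taking $F'=F$ completes the proof of (c).
\end{proof}

\subsection{Finitely many states}

Say that stages $(I,t)$ and $(\tilde I,\tilde t)$ have the same \emph{state} if there is an isomorphism $\sigma\colon B\to\tilde B$ between their rims such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\sigma(I_t)=\tilde I_{\tilde t}$;
\item $\sigma G\sigma^{-1}=\tilde G$;
\item the structures $(I,(c)_{c\in B})$ and $(\tilde I,(\sigma c)_{c\in B})$ have the same rank $q$ MSO type.
\end{enumerate}
This is an equivalence relation. It has finitely many classes because $|B|\leq K$. The state determines whether the stage is closed, and whether $I$ satisfies $\varphi$.

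\begin{prop}\label{p.states}
If two stages have the same state, then there is a bijection between the isomorphism classes of their children that preserves increments and states.
\end{prop}

\begin{proof}
Identify the two rims by $\sigma$. By (S1), the two stages have the same extensions. We match $I*_BF$ with $\tilde I*_BF$.

By (S3) and Lemma \ref{l.compose}, these two lattices have the same rank $q$ type, even when the elements of $B'$ are named. By Lemma \ref{l.definable}, one belongs to $\V$ if and only if the other does. By (S2) and Lemma \ref{l.children}(b), the matching induces a bijection between isomorphism classes of children, and it preserves increments.

Finally, consider the identity map of $B'$. It satisfies (S1), since in both children the distinguished level is $F_{r'}$. It satisfies (S2) by Lemma \ref{l.children}(c), and we have already checked (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mero}]
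For states $s$ and $s'$, choose a stage with state $s$ and put
\[
T_{ss'}(x)=\sum x^{\text{increment}},
\]
where the sum is over the isomorphism classes of its children with state $s'$. By Proposition \ref{p.states}, this does not depend on the choice. Thus $T(x)$ is a finite matrix of power series with $T(0)=0$.

We bound its coefficients. Let $F$ be an extension with increment $m$. By Lemma \ref{l.cut}, the elements of $F$ of height at most $r$ lie in $B$, and those of height at least $r'$ lie in $B'$. Hence $|F|\leq m+2K$. The same lemma gives $r\leq w-1$ and $\ell(F)-r'\leq w-1$. The levels strictly between $r$ and $r'$ have more than $w$ elements each, so $r'-r\leq m/w+1$. Since $K\geq w^2$, we obtain
\[
\ell(F)\leq \frac mw+2w\leq\frac{m+2K}{w}\leq\varepsilon(m+2K).
\]
By Proposition \ref{p.wide}, there are at most $e^{\delta(m+2K)}$ possibilities for the lattice $F$. For each of them there are at most $K!$ ways to identify $B$ with the ideal $\dn\bigvee F_r$. The entries of $T$ are therefore holomorphic in $|x|<e^{-\delta}$.

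Let $s_0$ be the state of the root. Let $v$ be the indicator vector of the states of closed stages that satisfy $\varphi$. Each stage is joined to the root by a unique path, and the root has size $1$. So, as formal power series,
\[
\sum_n f_\varphi(n)x^n=x\sum_{j\geq0}\big(T(x)^jv\big)_{s_0}
=x\,\big((\Id-T(x))^{-1}v\big)_{s_0}.
\]
Since $\det(\Id-T(0))=1$, Cramer's rule shows that the right side is holomorphic near $0$ and meromorphic in $|x|<e^{-\delta}$. As $\delta>0$ was arbitrary, we obtain the continuation to the unit disc. The asymptotic expansion follows by subtracting the principal parts at the finitely many poles in $|x|\leq e^{-\delta}$.
\end{proof}

\begin{cor}\label{c.diverge}
Suppose that infinitely many lattices in $\V$ satisfy the MSO sentence $\varphi$. Then $\sum_n f_\varphi(n)x^n$ has radius of convergence $R\in(0,1]$, and it tends to infinity as $x\uparrow R$.
\end{cor}

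\begin{proof}
The coefficients are nonnegative integers, and infinitely many are nonzero. This gives $R\leq1$ and settles the case $R=1$. If $R<1$, then $R$ is a singularity by Pringsheim's theorem, and it is a pole by Theorem \ref{t.mero}.
\end{proof}

\section{Decomposing vertically indecomposable lattices}\label{s.seams}

To locate the dominant pole for $g(n)$, we need places where a lattice can be cut and reassembled freely without leaving $\V$.

Call a lattice a \emph{block} if it belongs to $\V$, is vertically indecomposable, and has length at least $2$. Every level of a block other than the top and the bottom has at least two elements. Call a cover \emph{distributive} if some homomorphism to $\two$ separates it.

\begin{defn}
A \emph{waist} of a block $L$ is a cover $a\prec b$ with $a\neq0$, $b\neq1$ and $L=\dn b\cup\up a$. A \emph{seam} is a distributive waist.
\end{defn}

If $h(a)=t$, then the condition $L=\dn b\cup\up a$ says exactly that $b$ lies above all of $L_t$ and $a$ lies below all of $L_{t+1}$. It therefore depends only on the order on $L_t\cup L_{t+1}$. For a waist it forces $b=\bigvee L_t$ and $a=\bigwedge L_{t+1}$, so there is at most one waist at each height.

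\begin{lem}\label{l.edge}
Let $L=I*_BF$, where $I$ and $F$ are blocks and $B$ is a single cover $a\prec b$. Suppose that this cover is distributive in $F$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L$ is a block;
\item the waists of $L$ are $a\prec b$ together with the waists of $I$ and of $F$;
\item a cover of $I$ is distributive in $L$ if and only if it is distributive in $I$.
\end{enumerate}
If instead $a\prec b$ is distributive in $I$, then \textup{(a)} and \textup{(b)} hold, and \textup{(c)} holds with $F$ in place of $I$.
\end{lem}

\begin{proof}
By hypothesis there is a homomorphism $F\to\{a,b\}$ that fixes $a$ and $b$. Together with the identity on $I$, it gives a retraction $\varrho\colon L\to I$. This proves (c).

The map $\varrho$ separates all covers of $I$, and all covers of $F$ that have the same colour in $F$ as $a\prec b$. For each other colour $j$ of $F$, the quotient map $\pi_j$ is constant on $B$, so it extends to $L$ by a constant on $I$. These homomorphisms separate all covers of $L$ and take values in members of $\V$. Hence $L\in\V$.

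Let $t=h(a)$. The levels of $L$ up to height $t$ are those of $I$, and the levels from height $t+1$ on are those of $F$. This gives (a). It also gives (b), by the description of waists in terms of two consecutive levels. The last assertion is proved in the same way, with the roles of $I$ and $F$ exchanged.
\end{proof}

Conversely, if $a\prec b$ is a seam of a block $L$, then the same description of the levels shows that $\dn b$ and $\up a$ are blocks. The cover $a\prec b$ is distributive in both.

A \emph{top mark} on a block is a coatom $c$ such that $c\prec1$ is distributive. A \emph{bottom mark} is an atom $c$ such that $0\prec c$ is distributive. We define four series by summing over isomorphism classes of blocks $I$ without seams:
\begin{align*}
N(x)&=\sum x^{|I|}&&\text{over unmarked ones},\\
A^+(x)&=\sum x^{|I|}&&\text{over those equipped with a top mark},\\
A^-(x)&=\sum x^{|I|}&&\text{over those equipped with a bottom mark},\\
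P(x)&=\sum x^{|I|-2}&&\text{over those equipped with both marks}.
\end{align*}

\begin{prop}\label{p.renewal}
We have
\begin{equation}\label{e.renewal}
\sum_n g(n)x^n=x^2+N(x)+\frac{x^{-2}A^+(x)A^-(x)}{1-P(x)}.
\end{equation}
There is $R\in(0,1]$ such that $N$, $A^\pm$ and $P$ converge in $|x|<R$, and $P(x)\to\infty$ as $x\uparrow R$. The coefficients of $x^2$ and $x^7$ in $P$ are positive.
\end{prop}

\begin{proof}
The only vertically indecomposable lattice in $\V$ that is not a block is $\two$. Cut a block with $j\geq1$ seams at all of them, in order of height. This gives blocks $I_0,\dots,I_j$, where $I_0$ has a top mark, $I_j$ has a bottom mark, and the others have both marks.

Repeated use of Lemma \ref{l.edge} shows that the $I_i$ have no seams. It also shows that every such sequence of marked blocks without seams glues to a block whose seams are exactly the $j$ glued covers. Isomorphisms preserve seams, and there is only one way to identify two covers. We therefore have a bijection on isomorphism classes. The glued lattice has $\sum_i|I_i|-2j$ elements, which gives \eqref{e.renewal}.

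A cover $a\prec b$ is distributive exactly when some prime ideal contains $a$ and not $b$. Being a block without seams is therefore an MSO property. Every Boolean lattice of length at least $2$ has it. By Corollary \ref{c.diverge}, the series $N$ has radius of convergence $R\in(0,1]$ and tends to infinity at $R$. A block with $n$ elements can be marked in at most $n^2$ ways, so $A^\pm$ and $P$ also converge in $|x|<R$.

For the lower bound on $P$, let $I$ be a block without seams. If $I$ admits a top mark, choose one. Otherwise, glue a square $\two^2$ on top of $I$ along any cover $c\prec1$. By Lemma \ref{l.edge} the result is a block, and it has no seam because the glued cover is not distributive. The old top of $I$ is now a top mark, as we see by mapping $I$ to $0$ and the two new elements to $1$. Do the same at the bottom; by Lemma \ref{l.edge} the top mark survives.

We obtain a doubly marked block without seams that has at most $|I|+4$ elements. In it, $I$ is an interval $[u,v]$, where $u$ is the bottom or the bottom mark, and $v$ is the top or the top mark. So the construction is at most four-to-one, and
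\[
P(x)\geq\tfrac14x^2N(x)\qquad(0<x<R).
\]
Hence $P(x)\to\infty$ as $x\uparrow R$.

Finally, the square and the product of two three-element chains are distributive blocks without waists. They have $4$ and $9$ elements respectively.
\end{proof}

\section{Proofs of Theorems \ref{t.asymp} and \ref{t.law}}\label{s.proofs}

We use the standard estimate for supercritical sequences; compare \cite[\S V.2]{FS}.

\begin{lem}\label{l.super}
Let $U$ and $V$ be nonzero power series with nonnegative coefficients, convergent in $|x|<R$. Suppose that $V(0)=0$, that $V(x)\to\infty$ as $x\uparrow R$, and that the exponents occurring in $V$ have greatest common divisor $1$. Let $\rho\in(0,R)$ satisfy $V(\rho)=1$. Then there are $c>0$ and $\theta\in(0,1)$ such that the coefficient of $x^n$ in $U/(1-V)$ is $c\rho^{-n}(1+O(\theta^n))$.
\end{lem}

\begin{proof}
By the triangle inequality and the condition on the exponents, $\rho$ is the only zero of $1-V$ in $|x|\leq\rho$. It is simple because $V'(\rho)>0$, and $U(\rho)>0$. After subtracting the principal part at $\rho$, the function is holomorphic on a larger disc.
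\end{proof}

\begin{proof}[Proof of Theorem \ref{t.asymp}]
By Proposition \ref{p.renewal}, Lemma \ref{l.super} applies with $U=x^{-2}A^+A^-$ and $V=P$. Define $\gamma$ by $P(1/\gamma)=1$. Then $1/\gamma<R\leq1$, so $\gamma>1$, and the term $N$ in \eqref{e.renewal} contributes only to the error. This proves the formula for $g(n)$.

Put $H(x)=\sum_n g(n)x^{n-1}$. The unique decomposition into vertical summands gives
\[
\sum_n f(n)x^n=\frac{x}{1-H(x)}.
\]
By the formula for $g(n)$, the series $H$ tends to infinity as $x\uparrow1/\gamma$. Its coefficient of $x$ is $g(2)=1$. Lemma \ref{l.super} gives the formula for $f(n)$, where $\beta>\gamma$ is defined by
\begin{equation}\label{e.beta}
H(1/\beta)=1.
\end{equation}

Now let $\W$ be a nontrivial proper subvariety of $\V$. By J\'onsson's lemma it is finitely generated, and it omits some finite subdirectly irreducible member of $\V$. That member is vertically indecomposable, because a vertical sum is a subdirect product of its summands. Hence $H_\W(1/\beta(\V))<H_\V(1/\beta(\V))=1$. Comparing with \eqref{e.beta} for $\W$ gives $\beta(\W)<\beta(\V)$.
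\end{proof}

\begin{proof}[Proof of Theorem \ref{t.law}]
Let $q$ be the quantifier rank of $\varphi$, and work in the logic to which $\varphi$ belongs. Let $\tp(L)$ be the rank $q$ type of $L$, with $0$ and $1$ named. By Lemma \ref{l.compose}, the types of the lattices in $\V$ form a finite monoid $M$ under vertical sum. Define a matrix indexed by $M$ by
\[
Q_{mm'}(x)=\sum_{X:\ m\cdot\tp(X)=m'}x^{|X|-1},
\]
where $X$ runs over the vertically indecomposable lattices in $\V$. Its entries are holomorphic in $|x|<1/\gamma$. Put $\rho=1/\beta$. By \eqref{e.beta}, every row of $Q(\rho)$ has sum $1$.

Let $e$ be the type of the one-element lattice, and let $v$ be the indicator vector of the types that contain $\varphi$. Then
\[
\sum_n f_\varphi(n)x^n=x\,\big((\Id-Q(x))^{-1}v\big)_e.
\]
Since $f_\varphi(n)\leq f(n)=O(\rho^{-n})$, this function has no pole in $|x|<\rho$, and its poles $\rho\zeta_j$ on the circle $|x|=\rho$ are simple. Together with Theorem \ref{t.asymp}, this gives constants $c_j$ and $\theta<1$ such that
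\begin{equation}\label{e.osc}
\frac{f_\varphi(n)}{f(n)}=\sum_j c_j\zeta_j^{-n}+O(\theta^n).
\end{equation}

Let $\zeta$ be one of the $\zeta_j$. There is a vector $u\neq0$ with $Q(\rho\zeta)u=u$. Let $Z\subset M$ be the set on which $|u|$ is maximal. For $m\in Z$ we have
\[
u(m)=\sum_X\rho^{|X|-1}\,\zeta^{|X|-1}\,u(m\cdot\tp(X)).
\]
The weights $\rho^{|X|-1}$ are positive and have sum $1$, so equality holds in the triangle inequality. Hence $m\cdot\tp(X)\in Z$ and $\zeta^{|X|-1}u(m\cdot\tp(X))=u(m)$ for every $X$. By iteration,
\[
\zeta^{|L|-1}u(m\cdot\tp(L))=u(m)\neq0\qquad\text{for all }L\in\V\text{ and }m\in Z.
\]
Therefore $\zeta^{|L|-|L'|}=1$ whenever $\tp(L)=\tp(L')$.

All chains belong to $\V$. Since $M$ is finite, two chains of different sizes have the same type. If $d\geq1$ is the difference of their sizes, then $\zeta_j^d=1$ for every $j$. In first-order logic all sufficiently long chains have the same rank $q$ type \cite[Chapter 3]{Li}, so we may take $d=1$. Both assertions now follow from \eqref{e.osc}.
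\end{proof}

\section{Examples}\label{s.examples}

We show that three natural strengthenings of our theorems fail.

\subsection{The unit circle can be a natural boundary}

Being Boolean is a first-order property, and every Boolean lattice belongs to $\V$. The corresponding series is $\sum_{j\geq0}x^{2^j}$. It has no meromorphic continuation across any arc of the unit circle, so the domain in Theorem \ref{t.mero} is optimal for every $\V$.

\subsection{There is no zero--one law}

Let $\varphi$ say that there is exactly one atom. Such a lattice is the vertical sum of $\two$ and an arbitrary member of $\V$, so $f_\varphi(n)=f(n-1)$. By Theorem \ref{t.asymp}, the limiting probability of $\varphi$ is $1/\beta\in(0,1)$.

\subsection{Residue classes are needed}

Let $\V$ be the variety of distributive lattices, and choose a maximal chain in $L\in\V$. Each step of the chain adds exactly one join-irreducible element to the set of those lying below. The chain therefore defines a linear order on the join-irreducible elements. Comparing lexicographically the sets of join-irreducible elements below two given elements, we obtain a linear order on $L$ that is first-order definable from the chain.

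An MSO sentence can assert that there are a maximal chain and a set that contains the first element of this order, alternates along it, and omits the last element. This sentence holds exactly when $|L|$ is even, so its probability does not converge.

\begin{thebibliography}{99}

\bibitem{EHR}
M.~Ern\'e, J.~Heitzig and J.~Reinhold, \emph{On the number of distributive lattices}, Electron. J. Combin. \textbf{9} (2002), R24.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Gr}
G.~Gr\"atzer, \emph{Lattice Theory: Foundation}, Birkh\"auser, 2011.

\bibitem{HD}
M.~Hall and R.~P.~Dilworth, \emph{The imbedding problem for modular lattices}, Ann. of Math. (2) \textbf{45} (1944), 450--456.

\bibitem{He}
J.~Heitzig, \emph{Counting distributive and modular lattices with a frontier transfer matrix}, arXiv:2611.37094 (2026).

\bibitem{HW}
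C.~Herrmann and M.~Wild, \emph{Acyclic modular lattices and their representations}, J. Algebra \textbf{136} (1991), 17--36.

\bibitem{JL}
P.~Jipsen and N.~Lawless, \emph{Generating all finite modular lattices of a given size}, Algebra Universalis \textbf{74} (2015), 253--264.

\bibitem{Jo}
B.~J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{Ko}
J.~Kohonen, \emph{Exponential lower bounds of lattice counts by vertical sum and 2-sum}, Algebra Universalis \textbf{80} (2019).

\bibitem{Li}
L.~Libkin, \emph{Elements of Finite Model Theory}, Springer, 2004.

\bibitem{Ly}
J.~F.~Lynch, \emph{Convergence laws for random words}, Australas. J. Combin. \textbf{7} (1993), 145--156.

\bibitem{Ta}
W.~Taylor, \emph{The fine spectrum of a variety}, Algebra Universalis \textbf{5} (1975), 263--303.

\end{thebibliography}

\end{document}
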